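\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathscr H}
\newcommand{\ep}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations with horizontal dissipation]{Global solutions to the 3D primitive equations with only horizontal dissipation:\\ $H^1$ initial data and the sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional primitive equations with viscosity and diffusivity in the horizontal directions only. We prove that every $H^1$ initial datum generates a unique global strong solution. This removes both additional assumptions, $(v_0,T_0)\in L^\infty$ and $\partial_zv_0\in L^m$ with $m>2$, from the theorem of Cao, Li and Titi [J.~Funct.~Anal., \textbf{272} (2017), 4606--4641]. More generally, a global weak solution exists for all data in $L^2_xL^\infty_z$, and it is unique if the data have half a vertical derivative in $L^2$. The exponent $\frac12$ is optimal: in the absence of rotation, for each $s<\frac12$ there are bounded $H^s$ data with infinitely many such solutions.
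\end{abstract}

\maketitle

\section{Introduction}

The ocean and the atmosphere are thin layers of fluid. Their large-scale motion is described by the primitive equations, in which the hydrostatic balance replaces the vertical momentum equation. Since turbulent mixing acts mostly along horizontal planes, it is natural to discard the vertical viscosity and diffusivity.

We consider the resulting system in the periodic form used by Cao--Li--Titi \cite{CLT16,CLT17}. Let $M=\mathbb R^2/\mathbb Z^2$ and $\Omega=M\times(-h,h)$, with points $(x,z)$. \emph{The operators $\nabla$, $\dv$ and $\Delta$ always act on the horizontal variable $x$ only.} The equations are
\begin{gather}
\partial_tv+v\cdot\nabla v+w\partial_zv-\Delta v+f_0v^\perp+\nabla\Big(p_s(x,t)-\int_{-h}^zT\,dz'\Big)=0,\label{e1}\\
w=-\int_{-h}^z\dv v\,dz',\qquad \int_{-h}^h\dv v\,dz=0,\label{e2}\\
\partial_tT+v\cdot\nabla T+w\Big(\partial_zT+\frac1h\Big)-\Delta T=0,\label{e3}
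\end{gather}
and they are supplemented with the conditions
\begin{gather}
v,\,T\text{ are $2h$-periodic in }z,\quad v\text{ is even and }T\text{ is odd in }z,\label{e4}\\
(v,T)|_{t=0}=(v_0,T_0).\label{e5}
\end{gather}
Here $v$ and $w$ are the horizontal and vertical velocities, $v^\perp=(-v^2,v^1)$, $T+z/h$ is the temperature, $p_s$ is the surface pressure, and $f_0\in\mathbb R$ is the Coriolis parameter.

With full dissipation, global weak solutions were constructed by Lions--Temam--Wang \cite{LTW}, and global strong solutions for $H^1$ data by Cao--Titi \cite{CT}. Uniqueness of Leray--Hopf weak solutions in two dimensions was recently proved by Li--Liu--Titi--Wang \cite{LLTW}, while Boutros--Markfelder--Titi \cite{BMT} used convex integration to show nonuniqueness for a generalized notion of weak solution. Without any dissipation, smooth solutions can blow up \cite{CINT}.

For system \eqref{e1}--\eqref{e5}, Cao--Li--Titi proved global well-posedness in $H^2$ \cite{CLT16}. In \cite{CLT17} they obtained local well-posedness in $H^1$, and showed that the solution is global if, in addition, $(v_0,T_0)\in L^\infty$ and $\partial_zv_0\in L^m$ for some $m>2$. For the velocity equation alone, the boundedness assumption was removed by Li--Titi--Yuan \cite{LTY} and by Hussein--Saal--Wrona \cite{HSW}. The latter authors work in a cylinder with a no-slip lateral boundary and need only $v_0\in L^2$ and $\partial_zv_0\in L^m$, $m>2$. Lemari\'e \cite{Lem} treated small data in a critical anisotropic Besov space. To our knowledge, all global results for large data require $m>2$, so that the $H^1$ case has remained open. We settle this case, and then determine how much vertical regularity is really needed.

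We write $U=(v,T)$ and $\cH=\partial_t-\Delta$. The norm of $L^q(\Omega)$ or $L^q(M)$ is $\|\cdot\|_q$, and $L^p_tL^q$ refers to the time interval under discussion. Let $\Lambda$ multiply the Fourier mode $e^{i\pi kz/h}$ by $1+|k|$. To a function $f(x,z)$ we associate the functions of $x$
\[
f^*=\|f(x,\cdot)\|_{L^\infty(-h,h)},\qquad |f|_s=\|\Lambda^sf(x,\cdot)\|_{L^2(-h,h)},
\]
and we set
\[
X=\{f:\ f^*\in L^2(M)\},\qquad H^{0,s}=\{f:\ |f|_s\in L^2(M)\}.
\]
Note that $H^s(\Omega)\subset H^{0,s}\subset X$ for $s>\frac12$. A datum $U_0\in L^2(\Omega)$ is called \emph{admissible} if it satisfies \eqref{e4} and $\int_{-h}^h\dv v_0\,dz=0$.

\begin{definition}
A function $U\in C([0,\infty);L^2(\Omega))$ is a global weak solution to \eqref{e1}--\eqref{e5} if

(i) for every finite $\cT$, with the norms taken over $(0,\cT)$,
\[
\|U\|_{\mathcal E(\cT)}:=\|U\|_{L^\infty_tL^2}+\|\nabla U\|_{L^2_tL^2}+\|U\|_{L^2_tL^\infty}<\infty;
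\]

(ii) $U$ satisfies \eqref{e4}--\eqref{e5}, and \eqref{e1}--\eqref{e3} hold in the sense of distributions, with the transport terms written as $\dv(v\otimes U)+\partial_z(wU)$.
\end{definition}

\begin{definition}
A global weak solution is a global strong solution if, on every finite time interval, $U\in L^\infty_tH^1(\Omega)$, $\nabla U\in L^2_tH^1(\Omega)$ and $\partial_tU\in L^2_tL^2(\Omega)$.
\end{definition}

These three properties imply (i), so this is the notion of strong solution in \cite{CLT17}. Our main results are the following two theorems.

\begin{theorem}\label{thm1}
Let $U_0\in X$ be admissible.

(i) System \eqref{e1}--\eqref{e5} has a global weak solution.

(ii) If $U_0\in H^{0,s}$ with $0<s\le1$, then every global weak solution satisfies $U\in L^\infty_tH^{0,s}$ and $\nabla U\in L^2_tH^{0,s}$ on finite time intervals.

(iii) If $U_0\in H^{0,1/2}$, then the global weak solution is unique. The solution map is continuous from $X\cap H^{0,1/2}$ to $C([0,\cT];L^2(\Omega))$ for every finite $\cT$.

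(iv) If $U_0\in H^1(\Omega)$, then the solution is a global strong solution.
\end{theorem}

In particular, all admissible data in $H^{0,s}$, $s>\frac12$, have a unique global solution, whatever their size. The same holds in the critical Besov space $B^{0,1/2}$ of Paicu \cite{Pai}, which is contained in $X\cap H^{0,1/2}$. The exponent $\frac12$ cannot be lowered.

\begin{theorem}\label{thm2}
Let $f_0=0$ and $0<s<\frac12$. There is an admissible $U_0\in L^\infty(\Omega)\cap H^s(\Omega)$ for which \eqref{e1}--\eqref{e5} has infinitely many global weak solutions. One can take $v_0$ arbitrarily small in $C^s$, and all these solutions have the constant temperature $T+z/h=0$.
\end{theorem}

We do not address nonuniqueness for $f_0\neq0$, or existence for data that are merely square integrable.

As in \cite{CLT16,CLT17}, global existence rests on controlling $\int\|v\|_\infty^2dt$. Those papers use a logarithmic Sobolev inequality, which calls for extra regularity. We use a comparison principle instead. The forces in \eqref{e1} are dominated by a function $g(x,t)$, so $|v|$ lies below the solution of the \emph{two-dimensional} equation $\cH\Phi=v^*|\nabla\Phi|+g$. The $L^4$ estimate of \cite{CLT16} gives $g\in L^2_tL^2$. Restarting the comparison on time intervals of length comparable to $\|v\|_\infty^{-2}$, we obtain an $L^2_tL^\infty$ bound that involves no derivative of the data.

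Vertical regularity is then propagated by a two-point functional in $z$, in the spirit of Bresch--Jabin \cite{BJ}. For uniqueness we estimate the difference of two solutions in $H^{0,-1/2}$, an idea of Iftimie \cite{Ift} that was extended to the critical case by Paicu \cite{Pai}. Our logarithmic version of this estimate is close to the one in \cite{LLTW}. The additional ingredient is the bound $|U|_{1/2}\in L^2_tL^\infty(M)$.

Theorem \ref{thm2} is deduced from a linear instability at the initial time, following the strategy of Jia--\v Sver\'ak \cite{JS} and Albritton--Bru\'e--Colombo \cite{ABC}. The instability passes from small scales to large ones, as in Coiculescu--Palasek \cite{CP}. The unstable solution is an exact, unforced shear flow made of thin oscillating layers that accumulate at $z=0$. The linearized equation is an ordinary differential equation in $z$ for the vertical velocity, and crossing a layer acts on it by an explicit transfer operator. We show that the products of these operators can grow by a subharmonicity argument of the kind introduced by Herman \cite{Her}.

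Section \ref{sec2} contains preliminary results, and Section \ref{sec3} the a priori estimates. Parts (i), (ii) and (iv) of Theorem \ref{thm1} are proved in Section \ref{sec4}, and part (iii) in Section \ref{sec5}. Theorem \ref{thm2} is proved in Section \ref{sec6}, using a lemma on transfer operators that is established in the Appendix.

\section{Preliminaries}\label{sec2}

Constants may depend on $h$ and $f_0$ throughout. Since $|\nabla|f|_s|\le|\nabla f|_s$, the two-dimensional Ladyzhenskaya inequality gives
\begin{equation}\label{lady}
\big\||f|_s\big\|_4^2\le C\|f\|_{H^{0,s}}\big(\|f\|_{H^{0,s}}+\|\nabla f\|_{H^{0,s}}\big).
\end{equation}
For a function on $M\times I$ we put $\|\Phi\|_{Y(I)}=\|\Phi\|_{L^2(I;L^\infty)}+\|\nabla\Phi\|_{L^2(I;L^2)}$.

\begin{lemma}\label{heat}
Let $\tau\le\cT$, and let $\cH\Phi=G+\dv J$ on $M\times(0,\tau)$ with $\Phi(0)=\Phi_0$. Then
\[
\|\Phi\|_{L^2_tL^\infty}\le C_{\cT}\big(\|\Phi_0\|_2+\|G\|_{L^1_tL^2}+\|J\|_{L^{4/3}_tL^4}\big).
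\]
If $J=0$, the same bound holds for $\|\Phi\|_{Y(0,\tau)}$.
\end{lemma}

\begin{proof}
Let $a_\xi$ be the moduli of the Fourier coefficients of $\Phi_0$. Schur's test with the weight $(1+|\xi|)^{-1}$ yields
\[
\int_0^\tau\|e^{t\Delta}\Phi_0\|_\infty^2dt\le C\sum_{\xi,\eta\in\mathbb Z^2}\frac{a_\xi a_\eta}{1+|\xi|^2+|\eta|^2}\le C\|\Phi_0\|_2^2 .
\]
The term $G$ is then handled by Duhamel's formula and Minkowski's inequality. For $J$, use $\|e^{t\Delta}\dv J\|_\infty\le Ct^{-3/4}\|J\|_4$ and the Hardy--Littlewood--Sobolev inequality in time. The bound on $\nabla\Phi$ is the energy estimate.
\end{proof}

The next two lemmas concern periodic functions of $z$ alone.

\begin{lemma}\label{oned}
Let $|f|_A=\sum_k|\hat f_k|$. For every $N\geq1$,
\begin{gather}
|fg|_{1/2}\le C\big(f^*|g|_{1/2}+g^*|f|_{1/2}\big),\label{prod}\\
f^*\le|f|_A\le C\big(\sqrt N|f|_{1/2}+2^{-N}|f|_{3/2}\big),\label{logi}\\
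\Big|\int_{-h}^hw\,\Lambda\psi\cdot\partial_z\psi\,dz\Big|\le C|\partial_zw|_{1/2}|\psi|_{1/2}|\psi|_A.\label{tri}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality is clear from the Gagliardo form of the $H^{1/2}$ norm. For the second, split the sum at $|k|=2^N$ and apply the Cauchy--Schwarz inequality. After symmetrization, the integral in \eqref{tri} is a constant times
\[
\sum_{k,l}\sigma_{kl}\,\hat w_{-k-l}\,\hat\psi_k\cdot\hat\psi_l,\qquad\sigma_{kl}=k+l+|k|l+|l|k .
\]
By symmetry we may assume $|l|\le|k|$. The quantity $|k|l+|l|k$ vanishes unless $kl>0$, and in that case $|k|\le|k+l|$. Hence $|\sigma_{kl}|\le 3|k+l|(1+|k+l|)^{1/2}(1+|k|)^{1/2}$. Apply the Cauchy--Schwarz inequality in $k$ and sum over $l$.
\end{proof}

\begin{lemma}[{DiPerna--Lions \cite[Lemma II.1]{DL}}]\label{dl}
Let $w\in W^{1,p}$ and $f\in L^q$, with $q<\infty$ and $\frac1r=\frac1p+\frac1q\le1$. Set $w\partial_zf=\partial_z(wf)-f\partial_zw$, and denote mollification by a subscript $\eta$. Then $w\partial_zf_\eta-(w\partial_zf)_\eta$ is bounded in $L^r$ by $C\|\partial_zw\|_{L^p}\|f\|_{L^q}$, and tends to zero in $L^r$ as $\eta\to0$.
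\end{lemma}

Our approximate solutions are provided by the $H^2$ theory.

\begin{proposition}[{Cao--Li--Titi \cite[Theorem 1.1]{CLT16}}]\label{glo}
For every admissible periodic $U_0\in H^2(\Omega)$, system \eqref{e1}--\eqref{e5} has a unique global solution such that, on finite time intervals,
\[
U\in L^\infty_tH^2(\Omega)\cap C_tH^1(\Omega),\quad\nabla U\in L^2_tH^2(\Omega),\quad\partial_tU\in L^2_tH^1(\Omega).
\]
\end{proposition}

\section{A priori estimates}\label{sec3}

In this section $U$ is a solution given by Proposition \ref{glo}. On $\Omega$ we set
\[
\Theta=T+\frac zh,\qquad\tilde U=(v,\Theta),\qquad\mathcal L=\cH+v\cdot\nabla+w\partial_z .
\]
The equations imply
\begin{equation}\label{LU}
\mathcal L\Theta=0,\qquad|\mathcal Lv+f_0v^\perp|\le g(x,t):=|\nabla p_s|+\int_{-h}^h|\nabla T|\,dz .
\end{equation}
The field $(v,w)$ is divergence free and $w=0$ at $z=\pm h$, so the transport terms drop out of the energy estimates below. The first proposition is a variant of \cite[Proposition 3.1]{CLT16}.

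\begin{proposition}\label{energy}
The norm $\|\Theta(t)\|_2$ is nonincreasing, and
\begin{equation}\label{gb}
\|g\|_2\le C\big(\big\||v||\nabla v|\big\|_2+\|\nabla T\|_2+\|v\|_2\big).
\end{equation}
For $0\le t_1<\cT$, with $C$ depending only on $\cT$ and an upper bound for $\|U_0\|_2$,
\[
\sup_{t\le\cT}\|U\|_2^2+\int_0^{\cT}\|\nabla U\|_2^2dt\le C,\qquad\int_{t_1}^{\cT}\|g\|_2^2dt\le C\big(1+\|v(t_1)\|_4^4\big).
\]
\end{proposition}

\begin{proof}
The energy bounds follow from
\[
\frac d{dt}\|\Theta\|_2^2+2\|\nabla\Theta\|_2^2=0,\qquad\frac d{dt}\|v\|_2^2+\|\nabla v\|_2^2\le C\|T\|_2^2 .
\]
By \eqref{e1} and \eqref{e2}, $-\nabla p_s$ is the orthogonal projection onto gradients of the vertical average of $\dv(v\otimes v)+f_0v^\perp-\int_{-h}^z\nabla T\,dz'$. This gives \eqref{gb}.

Let $D=\||v||\nabla v|\|_2$, $\alpha^2=\|v\|_2(\|v\|_2+\|\nabla v\|_2)$ and $\beta=\|\nabla T\|_2+\|v\|_2$. Multiply \eqref{e1} by $|v|^2v$ and apply the Ladyzhenskaya inequality to $v$ and $|v|^2$ at each height. We obtain
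\begin{align*}
\frac14\frac d{dt}\|v\|_4^4+D^2&\le\|g\|_2\int_{-h}^h\|v\|_{L^4(M)}\big\||v|^2\big\|_{L^4(M)}dz\\
&\le C(D+\beta)\,\alpha\,\|v\|_4\big(\|v\|_4^2+D\big)^{1/2}\\
&\le\tfrac12D^2+\beta^2+C(1+\alpha^4)\|v\|_4^4 .
\end{align*}
The integrals of $\alpha^4$ and $\beta^2$ are already bounded. The Gronwall inequality and \eqref{gb} complete the proof.
\end{proof}

\begin{proposition}\label{comp}
Suppose that $\tilde U^*(t')\le\Phi_0\in L^2(M)$. Let $\Phi(x,t)$ solve
\[
\cH\Phi=v^*|\nabla\Phi|+g,\qquad\Phi(t')=\Phi_0 .
\]
Then $\tilde U^*(t)\le\Phi(t)$ for all $t\ge t'$.
\end{proposition}

\begin{proof}
Since $v$ is bounded on finite time intervals, a solution $\Phi\in C_tL^2\cap L^2_tH^1$ exists by contraction on successive short intervals. It does not depend on $z$, so $\mathcal L\Phi\ge g$. By convexity and \eqref{LU}, the function $u=(|\tilde U|^2+\eta^2)^{1/2}-\eta$ satisfies $\mathcal Lu\le g$. Testing $\mathcal L(u-\Phi)\le0$ with $(u-\Phi)_+$ shows that $\|(u-\Phi)_+\|_2$ is nonincreasing. It vanishes at time $t'$, so $u\le\Phi$. Let $\eta\to0$.
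\end{proof}

The following estimate is the key to global existence.

\begin{proposition}\label{key}
If $\tilde U^*(0)\le F\in L^2(M)$, then $\|U\|_{\mathcal E(\cT)}\le C$, where $C$ depends only on $F$ and $\cT$.
\end{proposition}

\begin{proof}
By Proposition \ref{energy}, it remains to bound $\tilde U$ in $L^2_tL^\infty$.

\textbf{Step 1: short time.} Apply Proposition \ref{comp} with $t'=0$ and $\Phi_0=F$, and put $y(t)=\|\Phi\|_{Y(0,t)}$. Since $v^*\le\Phi$, Lemma \ref{heat} and \eqref{gb} give, for $t\le1$,
\[
y(t)\le\epsilon(t)+Cy(t)^2+C_1\int_0^t\|\Phi\|_\infty\|\nabla v\|_2\,ds,
\]
where $\epsilon(t)=\|e^{s\Delta}F\|_{Y(0,t)}+Ct^{1/2}$. Divide $(0,1)$ into intervals $(s_j,s_{j+1})$, with $s_0=0$, on each of which $C_1\|\nabla v\|_{L^2_tL^2}\le\frac12$. Their number is bounded in terms of $\|F\|_2$. For $s_j\le t\le s_{j+1}$ the last term above is at most $\frac12y(t)+\frac j2y(s_j)$. By induction on $j$,
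\[
y(t)\le C\big(\epsilon(t)+y(t)^2\big),\qquad t\le1 .
\]
Now $y$ is continuous, $y(0)=0$, and $\epsilon(t)\to0$ as $t\to0$. Hence $y(t_0)\le1$ for some $t_0\in(0,1]$ depending only on $F$. In particular, there is $t_1\in(0,t_0)$ with $\|\tilde U(t_1)\|_\infty\le t_0^{-1/2}$. Proposition \ref{energy} then gives
\[
\|g\|_{L^2(t_1,\cT+1;L^2)}\le\Gamma=\Gamma(F,\cT).
\]

\textbf{Step 2: iteration.} Let $C_0\ge1$ be the constant of Lemma \ref{heat} for intervals of length at most one. Set $c_0=(4C_0)^{-2}$ and $m_1=\max\{t_0^{-1/2},30C_0\Gamma\}$. Suppose that $t_j\in[t_1,\cT]$ and $m_j\ge m_1$ satisfy $\|\tilde U(t_j)\|_\infty\le m_j$. Define
\[
\tau_j=\frac{c_0^2}{m_j^2},\qquad I_j=(t_j,t_j+\tau_j),\qquad\gamma_j=\int_{I_j}\|g\|_2\,dt\le\tau_j^{1/2}\Gamma\le\frac{c_0}{30C_0}.
\]
Apply Proposition \ref{comp} with $t'=t_j$ and $\Phi_0=m_j$, and now let $y(t)=\|\Phi-m_j\|_{Y(t_j,t)}$. For $t\in I_j$ we have $\|v^*\|_{L^2(t_j,t;L^\infty)}\le c_0+y(t)$. Thus Lemma \ref{heat} yields
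\[
y\le C_0(c_0+y)y+C_0\gamma_j .
\]
As long as $y\le1/(4C_0)$, this implies $y\le2C_0\gamma_j\le1/(8C_0)$. By continuity, $y\le2C_0\gamma_j$ on all of $I_j$. Consequently $\|\tilde U\|_{L^2(I_j;L^\infty)}\le1$, and there is a time $t_{j+1}$ in the second half of $I_j$ such that
\[
\|\tilde U(t_{j+1})\|_\infty\le m_j+3C_0\gamma_j\tau_j^{-1/2}=m_j\Big(1+\frac{3C_0}{c_0}\gamma_j\Big)=:m_{j+1}.
\]
We repeat this construction as long as $t_j\le\cT$.

Since $m_{j+1}\le1.1\,m_j$, we have $\tau_{j+1}\ge0.8\,\tau_j$, and therefore $t_{j+3}\ge t_j+\tau_j$. Thus no point lies in more than three of the intervals $I_j$, and
\[
m_j\le m_1\exp\Big(\frac{9C_0}{c_0}\int_{t_1}^{\cT+1}\|g\|_2\,dt\Big)\le m_1\exp\big(C\Gamma\sqrt{\cT+1}\big).
\]
The steps $t_{j+1}-t_j\ge\tau_j/2$ are therefore bounded below in terms of $F$ and $\cT$. A bounded number of the $I_j$ cover $(t_1,\cT)$, and the conclusion follows.
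\end{proof}

\section{Global existence of weak and strong solutions}\label{sec4}

Let $K\ge0$ be an even, $2h$-periodic Lipschitz function with $|aK'(a)|\le4K(a)$ for $|a|\le h$. Define
\[
[f]^2(x)=\int_{-h}^h\int_{-h}^hK(a)|f(x,z)-f(x,z-a)|^2\,da\,dz,\qquad m_K^2=\int_{-h}^ha^2K(a)\,da .
\]

\begin{proposition}\label{two}
Let $U$ be a global weak solution, and let $f=U$ or $f=v$. Then
\begin{equation}\label{twoeq}
\cH[f]^2+2[\nabla f]^2=\dv J+S
\end{equation}
in the sense of distributions on $M\times(0,\infty)$, where
\begin{equation}\label{JS}
|J|\le CU^*[f]^2,\qquad|S|\le C[f]\big(U^*[\nabla f]+m_K|\nabla U|_0\big)
\end{equation}
and $C$ is independent of $K$. Moreover, with $C$ depending only on $\cT$ and $\|U\|_{\mathcal E(\cT)}$,
\begin{equation}\label{twoest}
\sup_{t\le\cT}\|[f]\|_2^2+\int_0^{\cT}\|[\nabla f]\|_2^2\,dt\le C\big(\|[f(0)]\|_2^2+m_K^2\big).
\end{equation}
\end{proposition}

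\begin{proof}
A prime on an unknown denotes evaluation at $z'=z-a$. Write the equation for $f$ as $\mathcal Lf=G$, and put $D=f-f'$. Then
\[
\cH D+w\partial_zD+w'\partial_{z'}D=-v\cdot\nabla D-(v-v')\cdot\nabla f'+G-G' .
\]
The pressure cancels in $G-G'$, and the Coriolis term is orthogonal to $D$. Hence $|(G-G')\cdot D|\le C|D|\,|a|^{1/2}|\nabla U|_0$. Multiply by $2K(z-z')D$ and integrate in $z$ and $z'$. Since $w-w'=-\dv\int_{z'}^zv$, we find
\begin{align*}
\cH[f]^2+2[\nabla f]^2=\iint\Big\{&-|D|^2\dv\mathbf b-Kv\cdot\nabla|D|^2\\
&-2K\big((v-v')\cdot\nabla f'\big)\cdot D+2K(G-G')\cdot D\Big\},
\end{align*}
where
\[
\mathbf b=K(a)(v+v')+\frac{dK}{da}\int_{z'}^zv,\qquad|\mathbf b|\le6KU^* .
\]
To justify this identity, first mollify the equation for $f$ in $z$. On finite time intervals $U\in L^\infty_tL^2\cap L^2_tL^\infty\subset L^4_tL^4$, so the lower-order terms in the mollified equation for $D$ belong to $L^{4/3}$ in all variables. The chain rule is then valid, and the commutator tends to zero in $L^{4/3}$ by Lemma \ref{dl} and dominated convergence.

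Now substitute
\begin{align*}
-|D|^2\dv\mathbf b&=-\dv(\mathbf b|D|^2)+\mathbf b\cdot\nabla|D|^2,\\
-\big((v-v')\cdot\nabla f'\big)\cdot D&=-\dv\big((v-v')\,f'\cdot D\big)+f'\cdot D\,\dv(v-v')\\
&\qquad+\big((v-v')\cdot\nabla D\big)\cdot f' .
\end{align*}
Since $|v-v'|\le|D|$ and $|\nabla(v-v')|\le|\nabla D|$, this proves \eqref{twoeq} and \eqref{JS}. Integration over $M$ gives
\[
\frac d{dt}\|[f]\|_2^2+\|[\nabla f]\|_2^2\le C(1+\|U\|_\infty^2)\|[f]\|_2^2+Cm_K^2\|\nabla U\|_2^2,
\]
and \eqref{twoest} follows from the Gronwall inequality.
\end{proof}

Take $K(a)=\ep^3(\ep+|a|)^{-4}$ for $|a|\le h$, with $0<\ep\le h$. Then $m_K\le C\ep$, and $\int_{-h}^hK(a)|1-e^{i\pi ka/h}|^2da$ is comparable to $\min\{1,\ep^2k^2\}$. Let $D_\ep$ be the vertical Fourier multiplier $\min\{1,\ep|k|\}$. For $f=U$ or $f=v$, estimate \eqref{twoest} becomes
\begin{equation}\label{mod}
\sup_{t\le\cT}\|D_\ep f\|_2^2+\int_0^{\cT}\|D_\ep\nabla f\|_2^2\,dt\le C\big(\|D_\ep f(0)\|_2^2+\ep^2\big).
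\end{equation}

\begin{proposition}\label{cpt}
Let $U^n$ be global weak solutions, bounded in $\mathcal E(\cT)$ for every $\cT$, with $U^n(0)\to U_0$ in $L^2$. Then a subsequence converges in $L^2(\Omega\times(0,\cT))$, for every $\cT$, to a global weak solution with initial value $U_0$.
\end{proposition}

\begin{proof}
Let $S_N$ be the projection onto the vertical frequencies $|k|\le N$. By \eqref{mod} with $\ep=1/N$,
\begin{equation}\label{tail}
\sup_n\sup_{t\le\cT}\|(1-S_N)U^n\|_2\to0\qquad\text{as }N\to\infty .
\end{equation}
For fixed $N$, the sequence $S_NU^n$ is bounded in $L^2_tH^1(\Omega)$, and $\partial_tU^n$ is bounded in $L^2_tH^{-3}(\Omega)$. By the Aubin--Lions lemma and \eqref{tail}, a subsequence converges to some $U$ in $L^2_tL^2\cap C_tH^{-4}$. As $w^n$ converges weakly in $L^2_tL^2$, we can pass to the limit in the equations. Finally, $\cH S_NU\in L^1_tL^2$, so $S_NU\in C_tL^2$, and then $U\in C_tL^2$ by \eqref{tail}.
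\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1} (i), (ii) and (iv)}]
(i) Mollify $U_0$ with a radial kernel. The resulting data $U_0^n$ are smooth and admissible, and $(U_0^n)^*$ is bounded by a constant times the Hardy--Littlewood maximal function of $U_0^*$, which belongs to $L^2(M)$. Propositions \ref{glo}, \ref{key} and \ref{cpt} give a global weak solution. We record that, if $U_0^*\le F\in L^2(M)$, the solution so constructed satisfies
\begin{equation}\label{constr}
\|U\|_{\mathcal E(\cT)}\le C(F,\cT),\qquad\|\Theta(t)\|_2\le\|\Theta(0)\|_2 .
\end{equation}

(ii) For $s<1$, integrate \eqref{mod} against $\ep^{-1-2s}d\ep$ over $(0,h)$. For $s=1$, divide by $\ep^2$ and let $\ep\to0$. Taking $f=v$, we see that the conclusion for $v$ requires only $v_0\in H^{0,s}$.

(iv) Consider the approximations from (i), and omit the index $n$. By (ii) and \eqref{lady}, $|U|_1$ is bounded in $L^4_tL^4(M)$. Moreover,
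\[
\|w\partial_zU\|_2^2\le C\big\||\nabla v|_0\big\|_4^2\big\||U|_1\big\|_4^2\le C\|\nabla v\|_2\|\Delta v\|_2\big\||U|_1\big\|_4^2 .
\]
Testing the equations with $-\Delta U$ therefore gives
\[
\frac d{dt}\|\nabla U\|_2^2+\|\Delta U\|_2^2\le C\big(1+\|v\|_\infty^2+\big\||U|_1\big\|_4^4\big)\|\nabla U\|_2^2 .
\]
Together with (ii), this bounds $U$ in $L^\infty_tH^1(\Omega)$ and $\nabla U$ in $L^2_tH^1(\Omega)$. The equations and \eqref{gb} then bound $\partial_tU$ in $L^2_tL^2$. These bounds are uniform in $n$ and pass to the limit.
\end{proof}

\section{Uniqueness}\label{sec5}

\begin{proposition}\label{half}
If $U$ is a global weak solution with $U_0\in H^{0,1/2}$, then $|U|_{1/2}\in L^2(0,\cT;L^\infty(M))$. The bound depends only on $\cT$, $\|U\|_{\mathcal E(\cT)}$ and $\|U_0\|_{H^{0,1/2}}$.
\end{proposition}

\begin{proof}
Take $K(a)=(\ep+|a|)^{-2}$. Then $m_K\le C$, and $[U]$ increases to the vertical $H^{1/2}$ seminorm as $\ep\to0$. Let $r=(1+[U]^2)^{1/2}$, so that $|\nabla r|\le[\nabla U]$. By \eqref{twoest} and the Ladyzhenskaya inequality, $r$ is bounded in $L^4_tL^4$ and $[\nabla U]$ in $L^2_tL^2$, uniformly in $\ep$. From \eqref{twoeq},
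\[
\cH r=\frac{\cH[U]^2}{2r}+\frac{|\nabla r|^2}r\le\dv\frac J{2r}+\frac{J\cdot\nabla r}{2r^2}+\frac S{2r}.
\]
To justify the chain rule, replace $[U]^2$, $[\nabla U]^2$, $|\nabla U|_0^2$, $J$ and $S$ by their mollifications in $x$. This preserves \eqref{twoeq} and the norm bounds. By the Cauchy--Schwarz inequality it also preserves $|\nabla r|\le[\nabla U]$ and \eqref{JS}, with $\|U\|_\infty$ in place of $U^*$.

The flux $J/(2r)$ is at most $C\|U\|_\infty r$, so it is bounded in $L^{4/3}_tL^4$. The other two terms are at most $C\|U\|_\infty[\nabla U]+C|\nabla U|_0$, so they are bounded in $L^1_tL^2$. By the positivity of the heat kernel and Lemma \ref{heat}, $r$ is bounded in $L^2_tL^\infty$. Remove the mollification and let $\ep\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1} (iii)}]
Let $U_1,U_2$ be global weak solutions with data in $H^{0,1/2}$. Write $U=(v,T)=U_1-U_2$, $w=w_1-w_2$ and $\psi=\Lambda^{-1}U$, and introduce the functions of $(x,t)$
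\begin{gather*}
\alpha=|U|_{-1/2}=|\psi|_{1/2},\qquad\beta=|\nabla U|_{-1/2},\\
r=1+\sum_{i=1,2}\big(U_i^*+|U_i|_{1/2}\big),\qquad q=\sum_{i=1,2}|\nabla U_i|_{1/2}.
\end{gather*}
Then $r\in L^2_tL^\infty$ by Proposition \ref{half}, and $q\in L^2_tL^2$ by part (ii). Since $\cH U\in L^1_tH^{0,-1}$ and $\psi\in C_tH^{0,1}$, we may test the equation for $U$ with $\psi$. The Coriolis term gives no contribution, and by \eqref{e2} neither do gradients that are independent of $z$. In particular, $\int_{-h}^zT$ may be replaced by its part with zero vertical mean. The function $w$ is odd in $z$, so it has zero vertical mean as well. With $E=\|\alpha\|_2^2$, we get
\begin{align*}
\frac12E'+\|\beta\|_2^2\le C\int_M\alpha\beta+\int_\Omega\Big\{&(v_1\otimes U+v\otimes U_2):\nabla\psi\\
&+wU_2\cdot\partial_z\psi+w_1\Lambda\psi\cdot\partial_z\psi\Big\}.
\end{align*}
We have $|\nabla\psi|_{1/2}+|w|_{1/2}\le C\beta$, and \eqref{logi} gives
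\[
|\nabla\psi|_A+|w|_A\le C(\sqrt N\beta+2^{-N}q),\qquad|\psi|_A\le C(\sqrt N\alpha+2^{-N}r).
\]
In the first two terms in braces, put $U$, $v$ or $\partial_z\psi$ in $H^{-1/2}$, and estimate the remaining product in $H^{1/2}$ by \eqref{prod}. For the last term use \eqref{tri}. It follows that
\[
\frac12E'+\|\beta\|_2^2\le C\int_M\Big\{\sqrt N\,(r\alpha\beta+q\alpha^2)+2^{-N}rq\alpha\Big\}.
\]
By \eqref{lady} and Young's inequality, for all $N\ge1$,
\[
E'\le m(t)\,(NE+4^{-N}),\qquad m=C\big(\|r\|_\infty^2+\|q\|_2^2\big)\in L^1(0,\cT).
\]
Divide $[0,\cT]$ into finitely many intervals on which $\int m\le1$. On such an interval, starting at $t'$, we have $E\le e^N(E(t')+4^{-N})$. If $E(0)=0$, we let $N\to\infty$ on each interval in turn and obtain $E\equiv0$.

Suppose now that $U_0^n\to U_0$ in $X\cap H^{0,1/2}$. Every subsequence has a further subsequence along which $(U^n_0)^*$ is dominated by a single function in $L^2(M)$. Along it, all the bounds above are uniform, by \eqref{constr}. The inequality for $E$ gives convergence of the solutions in $C_tH^{0,-1/2}$, and interpolation with (ii) gives convergence in $C_tL^2$.
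\end{proof}

\section{Nonuniqueness}\label{sec6}

In this section $f_0=0$ and $T=-z/h$ on $\Omega$. The periodic extension of $T$ is bounded and belongs to $H^s$ for $s<\frac12$. Equation \eqref{e3} holds identically, because $w=0$ at $z=\pm h$, and $T$ drops out of \eqref{e1}. The remaining system is invariant under $v\mapsto\lambda v(\lambda x,z,\lambda^2t)$, so we may take $M=(\mathbb R/2\pi\mathbb Z)^2$. We work on $0<z<h$, with $w=0$ at $z=0$ and $z=h$, and extend horizontal velocities evenly.

Fix an integer $L\ge4$ with $L/(2L+3)>s$, and set
\[
\gamma=2L+3,\qquad\nu=4\gamma+1 .
\]
Let $Ru=\int_0^te^{(t-t')\Delta}u(t')\,dt'$. Let $\sH=L^2(M\times(0,\infty);t^{-2\nu}dx\,dt)$, with norm $\|\cdot\|$, and let $\sH^1=\{u\in\sH:\nabla u\in\sH\}$. Then
\begin{equation}\label{Rb}
\nabla R,\quad\nabla^2R,\quad\lambda Re^{-\lambda t}\quad\text{are bounded on $\sH$, uniformly in $\lambda>0$.}
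\end{equation}
Indeed, on each Fourier mode the first two operators are convolutions in time with kernels of $L^1$ norm at most one, and the weight is decreasing. After conjugation by the weight, the kernel of the third is at most $\lambda(t'/t)^\nu e^{-\lambda t'}\mathbf 1_{t'<t}$, whose $L^2$ norm is finite and independent of $\lambda$. All the operators below are causal: the output on $(0,t)$ depends only on the input on $(0,t)$. Their bounds therefore hold on every interval $(0,t)$.

Let $(y_n,\mathbf e_n)=(x_1,(0,1))$ for even $n$, and $(y_n,\mathbf e_n)=(x_2,(1,0))$ for odd $n$. Given $c=(c_1,\dots,c_4)$, define the solutions of the heat equation
\begin{align*}
A_n&=e^{-4^nt}\big(c_1\cos2^ny_n+c_2\sin2^ny_n\big),\\
B_n&=e^{-4^{n+1}t}\big(c_3\cos2^{n+1}y_n+c_4\sin2^{n+1}y_n\big),
\end{align*}
and the operators
\begin{equation}\label{Vn}
\cV_nu=4^n(\mathbf e_n\cdot\nabla)^2R\big[A_nR(B_nu)-B_nR(A_nu)\big].
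\end{equation}
By \eqref{Rb}, they are bounded on $\sH$ uniformly in $n\geq0$. The following lemma is proved in the Appendix.

\begin{lemma}\label{orbit}
There is $c\in\mathbb R^4$ with the following property. Let $\cG_n$, $n\ge n_0$, be operators on $\sH$ with $\|\cG_n-e^{\cV_n}\|\le C2^{-n}$. Then
\begin{equation}\label{prodb}
\|\cG_j\cG_{j+1}\cdots\cG_{n-1}\|\le C'2^{(n-j)/4},\qquad n_0\le j<n,
\end{equation}
and there are $u_n\in\sH$ with $u_n=\cG_nu_{n+1}$, $u_n\to0$, and $u_n\ne0$ for all large $n$.
\end{lemma}

Fix this $c$. Choose $\chi\in C_c^\infty(\frac12,1)$ with $\int\chi^2=1$, and put
\[
z_n=2^{-n},\quad I_n=[z_{n+1},z_n],\quad\chi_n(z)=\chi(2^nz),\quad a_n=2^{-Ln},\quad k_n=2^{\gamma n},
\]
so that $a_n^2k_n=8^n$. For a large integer $m$, define
\[
b=\sum_{n\ge m}a_n\chi_n(z)\big(A_n\sin k_nz+B_n\cos k_nz\big)\mathbf e_n .
\]
The terms have disjoint supports in $z$, and $\cH b=0$, $\dv b=0$, $b\cdot\nabla b=0$. Thus $b$ is a global weak solution with zero vertical velocity and zero pressure. Since $a_n=k_n^{-L/\gamma}$, its initial value $v_0=b(0)$ belongs to $C^{L/\gamma}\subset H^s$, and tends to zero in $C^s$ as $m\to\infty$. For $z\in I_n$,
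\begin{equation}\label{bb}
\begin{gathered}
|b|+2^{-n}|\nabla b|+k_n^{-1}|\partial_zb|\le Ca_ne^{-t},\\
|\partial_zb|+|\nabla\partial_zb|+|\partial_z^2b|\le Ck_n^2e^{-4^nt}\le Ct^{-\gamma}.
\end{gathered}
\end{equation}

The system linearized about $b$, with a force $f$, is
\begin{equation}\label{lin}
\begin{gathered}
\cH\delta+b\cdot\nabla\delta+\delta\cdot\nabla b+w\partial_zb+\nabla p(x,t)=f,\\
\partial_zw=-\dv\delta,\qquad w|_{z=0,h}=0,\qquad\delta|_{t=0}=0 .
\end{gathered}
\end{equation}
Let $\cM(z)\delta=R(b\cdot\nabla\delta+\delta\cdot\nabla b)$. For $z\in I_n$ its norm on $\sH^1$ is at most $C2^na_n\le\frac12$, as $m$ is large. Write $-R\nabla p=\nabla\Delta^{-1}\pi$, where $\pi(x,t)$ has zero mean in $x$, and put $F=Rf+\nabla\Delta^{-1}\pi$. Then the equations in \eqref{lin} take the form
\begin{equation}\label{ode}
\delta=(1+\cM)^{-1}\big(F-R(w\partial_zb)\big),\qquad\partial_zw=-\dv\delta .
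\end{equation}
This is a linear ordinary differential equation for $w(z)\in\sH$, whose coefficient is a bounded operator depending smoothly on $z>0$. Let $\cG(z,z')$ be its propagator for $F=0$. The operator $\cG_n=\cG(z_n,z_{n+1})$ depends only on the $n$-th layer, and not on $m\le n$.

\begin{proposition}\label{transfer}
For all large $n$, we have $\|\cG(z,z')\|\le C$ for $z,z'\in I_n$, and $\|\cG_n-e^{\cV_n}\|\le C2^{-n}$.
\end{proposition}

\begin{proof}
Let $(w,\delta)$ solve \eqref{ode} on $I_n$ with $F=0$. Since $\dv b=0$ and $\partial_zw=-\dv\delta$,
\[
\delta=-R\big[\dv(b\otimes\delta+\delta\otimes b)+\partial_z(wb)\big].
\]
Hence $W=w-\dv R(wb)$ satisfies
\begin{equation}\label{Weq}
\partial_zW=2\dv\dv R(b\otimes\delta).
\end{equation}
We have $\|W-w\|\le Ca_n\|w\|$, and $W=w$ at the endpoints of $I_n$. By \eqref{Rb}, \eqref{bb} and \eqref{ode},
\[
\delta=-a_nk_n\chi_n\big(R(A_nW)\cos k_nz-R(B_nW)\sin k_nz\big)\mathbf e_n+O\big(2^na_n^2k_n\|W\|\big)
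\]
in $\sH$. Insert this in \eqref{Weq} and use $a_n^2k_n=8^n$. The result is
\[
\partial_zW=2^n\chi_n^2\big(\cV_n+\cV_n'\cos2k_nz+\cV_n''\sin2k_nz\big)W+O\big(16^na_n\|W\|\big).
\]
Here $\cV_n'$ and $\cV_n''$ are independent of $z$. They are sums of terms of the same type as those in \eqref{Vn}, so they are uniformly bounded. Since $16^na_n\le1$ and $|I_n|\le2^{-n}$, the first assertion follows from the Gronwall inequality.

Now let $\Pi(z)=\exp\big(\cV_n\int_z^{z_n}2^n\chi_n^2\big)$, and integrate $\partial_z(\Pi W)$ over $I_n$. The term containing $\cV_n$ cancels. The factors multiplying $\cos2k_nz$ and $\sin2k_nz$ vanish at the endpoints and have $z$-derivatives of size $O(4^n\|W\|)$. One integration by parts gives
\[
\|W(z_n)-e^{\cV_n}W(z_{n+1})\|\le C\big(2^nk_n^{-1}+2^{-n}\big)\|W(z_{n+1})\| ,
\]
which proves the second assertion.
\end{proof}

Let $Q_t=M\times(0,h)\times(0,t)$, and let $\|\cdot\|_{\nu,t}$ be the norm of $L^2(Q_t)$ with the same time weight as in $\sH$. We note two energy estimates for \eqref{lin} on a fixed interval $(0,\cT)$. If $\int f\cdot\delta\,dx\,dz=0$, then \eqref{bb} and the Gronwall inequality give
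\begin{equation}\label{en0}
\|\delta(t)\|_2+\|\nabla\delta\|_{L^2(Q_t)}\le Ct^{\nu-\gamma}\|w\|_{\nu,t}.
\end{equation}
The derivative $u=\partial_z\delta$ satisfies
\begin{equation}\label{ueq}
\begin{gathered}
\cH u+b\cdot\nabla u+u\cdot\nabla b=G_1+\partial_zf,\\
G_1=(\dv\delta)\partial_zb-\partial_zb\cdot\nabla\delta-\delta\cdot\nabla\partial_zb-w\partial_z^2b .
\end{gathered}
\end{equation}
Using \eqref{bb} and \eqref{en0} on dyadic time intervals and summing, we obtain
\begin{equation}\label{G1}
\|G_1\|_{L^2(Q_t)}\le Ct^{\nu-2\gamma}\|w\|_{\nu,t}.
\end{equation}

\begin{proposition}\label{linear}
For every sufficiently large $m$ there is $\cT>0$ such that the following hold.

(i) System \eqref{lin} with $f=0$ has a solution $(\delta_*,w_*)$ with $\|w_*\|_{\nu,\cT}=1$, $\delta_*\in C([0,\cT];H^{0,1})$ and $\nabla\delta_*\in L^2_tH^{0,1}$.

(ii) Let $(\delta,w)$ solve \eqref{lin}, with $\delta,\nabla\delta,Rf,\nabla Rf\in L^2(Q_{\cT})$. If $\delta$ and $f$ vanish near $t=0$, then
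\[
\|w\|_{\nu,t}\le C\big(\|Rf\|_{\nu,t}+\|\nabla Rf\|_{\nu,t}\big),\qquad t\le\cT .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{transfer} and Lemma \ref{orbit}, with $C$ independent of $m$,
\begin{equation}\label{Gb}
\|\cG(z,z')\|\le C(1+z_m/z')^{1/4},\qquad0<z'\le z\le h .
\end{equation}
Therefore the operator
\[
\mathcal SF(z)=-\int_0^z\cG(z,z')\dv\big(1+\cM(z')\big)^{-1}F(z')\,dz'
\]
is bounded from $L^2(0,h;\sH^1)$ to $C([0,h];\sH)$. Let $\sH_0\subset\sH$ consist of the functions with zero mean in $x$. The propagator preserves this mean, since $\partial_zw$ is a divergence. Define $\mathcal Q\pi=-\mathcal S(\nabla\Delta^{-1}\pi)(h)$ on $\sH_0$. As $b=0$ for $z\ge z_m$, estimate \eqref{Gb} gives $\|\mathcal Q-h\|\le Cz_m$. For large $m$, the Neumann series provides a bounded causal inverse of $\mathcal Q$.

(i) Let $u_n$ be given by Lemma \ref{orbit}. Their means in $x$ do not depend on $n$ and tend to zero, so $u_n\in\sH_0$. Set
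\[
\pi=\mathcal Q^{-1}u_m\ne0,\qquad F=\nabla\Delta^{-1}\pi,\qquad w_*(z)=\cG(z,z_m)u_m+\mathcal SF(z),
\]
and define $\delta_*$ by \eqref{ode}. On $I_n$ the first term of $w_*$ equals $\cG(z,z_n)u_n$, which tends to zero as $n\to\infty$. Thus $w_*\in C([0,h];\sH)$ and $w_*(0)=w_*(h)=0$. For $z>z_m$ we have $\partial_zw_*=-\pi$, so $w_*\neq0$ on some $Q_{\cT}$. We normalize it as stated.

It remains to check the regularity. By \eqref{bb}, $w_*\partial_zb\in L^2(Q_{\cT})$. Since $b$ and $\nabla b$ are bounded, the Gronwall inequality bounds $(1+\cM(z))^{-1}$ on $L^2(0,\cT;H^1(M))$ uniformly in $z$. Hence $\delta_*,\nabla\delta_*\in L^2(Q_{\cT})$, and
\[
\delta_*=RG+\nabla\Delta^{-1}\pi,\qquad G=-b\cdot\nabla\delta_*-\delta_*\cdot\nabla b-w_*\partial_zb\in L^2(Q_{\cT}).
\]
The condition $\int_0^h\dv\delta_*\,dz=0$ gives $\pi=-R\dv\bar G$, where $\bar G$ is the vertical average. So $\delta_*\in C_tL^2$ solves \eqref{lin} with $\nabla p=\nabla\Delta^{-1}\dv\bar G\in L^2$. For each $z>0$, $\partial_z\delta_*$ solves the heat-type equation \eqref{ueq} with $f=0$ and zero initial value. The claimed regularity follows from \eqref{G1}.

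(ii) Restricted to $(0,t)$, the functions satisfy $F\in L^2(0,h;\sH^1)$ and $w\in H^1(0,h;\sH)$, because they vanish near $t=0$. In particular $\|w(z')\|=O(\sqrt{z'})$, and $\cG(z,z')w(z')\to0$ as $z'\to0$ by \eqref{Gb}. Variation of constants gives $w=\mathcal SF$. The condition $w(h)=0$ reads $\mathcal Q\pi=\mathcal S(Rf)(h)$, and the estimate follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Fix $m$ and $\cT$ as in Proposition \ref{linear}, and let $0<\ep<1$ and $0<\tau<\cT$. The constants below are independent of $\ep$ and $\tau$. Let $v$ be the velocity of the solution constructed in Section \ref{sec4}, started at time $\tau$ from $(b(\tau)+\ep\delta_*(\tau),-z/h)$. By \eqref{constr}, $T=-z/h$ at all later times. Since $v(\tau)\in H^{0,1}$, estimate \eqref{mod} with $f=v$ gives $v\in L^\infty(\tau,\cT;H^{0,1})$ and $\nabla v\in L^2(\tau,\cT;H^{0,1})$.

Put $\delta=\ep\delta_*$ for $t\le\tau$ and $\delta=v-b$ for $t\ge\tau$. Then $\delta$ solves \eqref{lin} with
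\[
f=-\mathbf 1_{t>\tau}(\delta\cdot\nabla\delta+w\partial_z\delta),
\]
and $\int f\cdot\delta\,dx\,dz=0$. The function
\[
y(t)=\big\||\delta|_1\big\|_{L^4(M\times(0,t))}+\big\||\nabla\delta|_1\big\|_{L^2(M\times(0,t))}
\]
is continuous and vanishes at $t=0$. Test \eqref{ueq} with $u$. The transport term $\delta\cdot\nabla u+w\partial_zu$ in $\partial_zf$ gives no contribution. This is justified by mollifying in $z$ and using Lemma \ref{dl} with $p=\infty$ and $q=2$, since $(\partial_zw)^*\in L^2_tL^2$ and $|u|_0\in L^4_tL^4$. The other terms of $\partial_zf$ contribute at most $C\int_{Q_t}|u|^2|\nabla\delta|\le Cy(t)^3$. Together with \eqref{en0}, \eqref{G1} and \eqref{lady}, this gives
\begin{equation}\label{boot}
y(t)^2\le Ct^{2\nu-4\gamma}\|w\|_{\nu,t}^2+Cy(t)^3 .
\end{equation}

Suppose that $\|w\|_{\nu,t_1}\le2\ep$, as is the case for $t_1\le\tau$. If $\ep$ is small, \eqref{boot} and continuity give $y(t)^2\le C\ep^2t^{\nu+1}$ for $t\le t_1$; here we used $\nu=4\gamma+1$. Since $|f|_0\le C|\delta|_1|\nabla\delta|_0$, the norm of $|f|_0$ in $L^{4/3}(M\times(0,t))$ is at most $Cy(t)^2$. The energy estimate for the heat equation and \eqref{lady} then yield
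\[
\|Rf\|_{L^2(Q_t)}+\|\nabla Rf\|_{L^2(Q_t)}\le C\ep^2t^{\nu+1},\qquad t\le t_1 .
\]
Sum over dyadic time intervals, and apply Proposition \ref{linear} (ii) to $\delta-\ep\delta_*$. We obtain
\[
\|w-\ep w_*\|_{\nu,t_1}\le C\ep^2 .
\]
For small $\ep$ this improves the assumption to $\|w\|_{\nu,t_1}\le\frac32\ep$. By continuity, these estimates hold up to $t_1=\cT$. The energy estimate for $\delta-\ep\delta_*$ now gives
\begin{equation}\label{close}
\sup_{\tau\le t\le\cT}\|v-b-\ep\delta_*\|_2\le C\ep^2 .
\end{equation}

Finally, let $\tau\to0$. Then $b(\tau)\to v_0$ uniformly, and $\delta_*(\tau)\to0$ in $H^{0,1}\subset X$. Along a sequence of values of $\tau$, the functions $v^*(\tau)$ are therefore dominated by a single function in $L^2(M)$. By \eqref{constr} and Proposition \ref{cpt}, a subsequence of the translates $v(\cdot+\tau)$ converges to a global weak solution $v^\ep$ with initial value $v_0$. By \eqref{close},
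\[
\|v^\ep-b-\ep\delta_*\|_{L^2(Q_{\cT})}\le C\ep^2 .
\]
Hence $v^\ep\ne b$ for all small $\ep$, while $v^\ep\to b$ as $\ep\to0$. So infinitely many of these solutions are distinct.
\end{proof}

\section{Appendix: products of transfer operators}

\begin{proof}[\textbf{Proof of Lemma \ref{orbit}}]
We complexify $\sH$ and allow $c=(c',c'')\in\mathbb C^2\times\mathbb C^2$. For $\kappa\in\mathbb R^2$, let $\cV_n^\kappa$ be obtained from $\cV_n$ by replacing $\nabla$ with $\nabla+i\kappa$, also inside $R$. Put
\[
P^\kappa_{j,n}=e^{\cV_j^\kappa}e^{\cV_{j+1}^\kappa}\cdots e^{\cV_{n-1}^\kappa},\qquad p_n(c)=\sup_{\kappa}\|P^\kappa_{0,n}\| .
\]
Integer translations of $\kappa$ amount to unitary conjugations, so it suffices to take $\kappa\in[0,1]^2$.

\textbf{Step 1: basic properties.} Let $R_\zeta=(\partial_t+|\zeta|^2)^{-1}$, with zero initial value, and let $e_1=(1,0)$. The operator $\cV_0^\kappa$ is a finite combination, with coefficients bilinear in $(c',c'')$, of operators that send each Fourier mode $\xi$ to the mode $\xi+(\lambda+\lambda')e_1$ through
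\[
K_\zeta=\big(\zeta_2^2R_{\zeta+(\lambda+\lambda')e_1}e^{-\lambda^2t}\big)\big(R_{\zeta+\lambda'e_1}e^{-\lambda'^2t}\big),\qquad\zeta=\xi+\kappa,
\]
where $\{|\lambda|,|\lambda'|\}=\{1,2\}$. The same description applies to $\cV_n^\kappa$, with $\zeta=2^{-n}(\xi+\kappa)$, the shifts multiplied by $2^n$, time rescaled by $4^n$, and the two coordinates exchanged if $n$ is odd.

On $L^2(t^{-2\nu}dt)$, the first factor of $K_\zeta$ has norm at most one. The second is a Hilbert--Schmidt operator, as in \eqref{Rb}, and its norm tends to zero as $|\zeta|\to\infty$ by dominated convergence. The $\zeta$-gradients of the two kernels are bounded by $C(t-t')^{\mp1/2}e^{-t'}$, and these kernels define bounded operators by Schur's test, since $\nu\ge2$. Thus
\begin{equation}\label{lip}
\cV_n^\kappa\text{ is compact},\qquad\|\cV_n^\kappa-\cV_n^{\kappa'}\|\le C|c'||c''|\,2^{-n}|\kappa-\kappa'| .
\end{equation}
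In particular $P^\kappa_{0,n}-1$ is compact, $p_n\ge1$, and $p_n$ is continuous in $c$.

The operators with index at least $j$ preserve each class of frequencies $\xi_0+2^j\mathbb Z^2$. On this class the rescaling above turns $P^\kappa_{j,j+n}$ into $P^{\kappa'}_{0,n}$, where $\kappa'=2^{-j}(\xi_0+\kappa)$ up to an exchange of coordinates. Hence
\begin{equation}\label{subm}
\|P^\kappa_{j,j+n}\|\le p_n,\qquad p_{j+n}\le p_jp_n .
\end{equation}

Let $\|\cdot\|_t$ denote the norm of $\sH$ restricted to $(0,t)$. If $|\varphi|\le e^{-t}$, the Cauchy--Schwarz inequality gives $\|R(\varphi u)(t)\|_{L^2(M)}\le t^\nu\|u\|_t$, for every $\kappa$. Therefore
\[
\|\cV_0^\kappa u\|_t^2\le C|c'|^2|c''|^2\int_0^te^{-2t'}\|u\|_{t'}^2\,dt' .
\]
By iteration, $\|(\cV_0^\kappa)^j\|\le(C|c'||c''|)^j/\sqrt{j!}$. Since $\sum_j x^j(j!)^{-3/2}\le\exp(\frac32x^{2/3})$ for $x\geq0$, we conclude that $\log p_1\le C(|c'||c''|)^{2/3}$.

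\textbf{Step 2: the growth exponent.} By \eqref{subm}, the limit
\[
\mu(c)=\lim_{n\to\infty}\frac1n\log p_n(c)
\]
exists, and the sequence is nonincreasing along $n=2^j$. Each $\log p_n$ is plurisubharmonic, being continuous and a supremum of logarithms of norms of entire functions of $c$. Hence $\mu$ is plurisubharmonic on $\mathbb C^4$, and
\begin{equation}\label{order}
0\le\mu(c)\le C(|c'||c''|)^{2/3}.
\end{equation}

We claim that $\mu$ is unbounded on $\mathbb C^4$. Take $\kappa=0$, $c'=(1,-i)$ and $c''=-\sigma(1,-i)$, with $\sigma>0$. A direct computation shows that $\cV_0$ sends $\phi(t)e^{i\xi\cdot x}$ to $e^{i(\xi-3e_1)\cdot x}$ times
\[
\sigma\xi_2^2R_{\xi-3e_1}\Big[e^{-5t}\int_0^te^{-|\xi|^2t'}\big(e^{4\xi_1t'}-e^{2\xi_1t'}\big)\phi(t-t')\,dt'\Big].
\]
This operator has a positive kernel when both coordinates of $\xi$ are positive. Likewise, $\cV_n$ lowers one coordinate by $3\cdot2^n$, with a positive kernel on such modes. Let $\xi^n=2^n(1,2)$ for even $n$ and $\xi^n=2^n(2,1)$ for odd $n$, and let $\phi_n$ be the indicator function of $(4^{-n},2\cdot4^{-n})$. Then $\cV_n$ sends the mode $\xi^{n+1}$ to the mode $\xi^n$. By scaling, it maps $\phi_{n+1}$ to a function that is at least $d\sigma\phi_n$, where $d>0$ is independent of $n$ and $\sigma$.

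Expand the exponentials in $P^0_{0,n}$. Coordinates can only decrease, so every term leading from $\xi^n$ to $\xi^0$ passes only through modes with positive coordinates. All these terms are therefore nonnegative. Keeping only $\cV_0\cV_1\cdots\cV_{n-1}$, and noting that $\|\phi_n\|\le4^{\nu n}\|\phi_0\|$, we find $p_n\ge(4^{-\nu}d\sigma)^n$. This proves the claim.

It follows that $\mu$ is unbounded on $\mathbb R^4$. Indeed, by \eqref{order}, $\mu$ grows at most like the power $\frac23<1$ of each variable when the others are fixed. A bound on $\mathbb R^4$ would thus extend to $\mathbb C^4$, one variable at a time, by the Phragm\'en--Lindel\"of principle for subharmonic functions in the upper and lower half-planes \cite[Section 2.3]{Ran}.

Let $\mu_0=\frac15\log2$, and choose $c^0\in\mathbb R^4$ with $\mu(c^0)\ge\mu_0$. By upper semicontinuity and \eqref{order}, there is a least $\lambda_0\in(0,1]$ with $\mu(\lambda_0c^0)\ge\mu_0$. The function $\lambda\mapsto\mu(\lambda c^0)$ is subharmonic on $\mathbb C$. Since a segment is non-thin at its endpoints \cite[Section 3.8]{Ran},
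\[
\mu(\lambda_0c^0)=\limsup_{\lambda\uparrow\lambda_0}\mu(\lambda c^0)\le\mu_0 .
\]
We fix $c=\lambda_0c^0$. Then $p_n^{1/n}\to2^{1/5}$.

\textbf{Step 3: the upper bound.} Choose $l$ with $p_l<2^{l/4}$. By \eqref{subm} and the hypothesis on $\cG_n$, we have $\|\cG_j\cdots\cG_{j+l-1}\|\le2^{l/4}$ for all large $j$. Splitting a product into blocks of length $l$ proves \eqref{prodb}.

\textbf{Step 4: the sequence $u_n$.} Since $2^{-N/6}p_N\to\infty$, there are arbitrarily large $N$ at which this quantity exceeds all its previous values. For these $N$,
\[
p_{N-j}\le2^{-j/6}p_N,\qquad0\le j\le N .
\]
Choose $\kappa_N\in[0,1]^2$ and $u^N$ with $\|P^{\kappa_N}_{0,N}u^N\|=1$ and $\|u^N\|\le2/p_N$. Set $u_j^N=P^{\kappa_N}_{j,N}u^N$. By \eqref{subm}, $\|u_j^N\|\le2^{1-j/6}$. Along a subsequence, $\kappa_N\to\kappa$ and $u_j^N\rightharpoonup\tilde u_j$ for every $j$. Then $\tilde u_j=e^{\cV_j^\kappa}\tilde u_{j+1}$ by \eqref{lip}. In the identity
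\[
u_0^N=(P^{\kappa_N}_{0,j}-1)u_j^N+u_j^N
\]
the first term converges strongly, again by \eqref{lip}. Thus $\limsup_N\|u_0^N-\tilde u_0\|\le2^{2-j/6}$ for every $j$, and so $\|\tilde u_0\|=1$. As $1\le p_j\|\tilde u_j\|$, we obtain
\[
C^{-1}2^{-j/4}\le\|\tilde u_j\|\le2^{1-j/6}.
\]
By the hypothesis and \eqref{lip}, $\|\cG_n-e^{\cV_n^\kappa}\|\le C2^{-n}$. Define
\[
u_j=\tilde u_j+\sum_{n\ge j}\cG_j\cdots\cG_{n-1}\big(\cG_n-e^{\cV_n^\kappa}\big)\tilde u_{n+1},
\]
where the empty product is the identity. By \eqref{prodb} the series converges, and its sum is $O(2^{-j})$. Hence $u_j\to0$, $u_j\ne0$ for large $j$, and $u_j=\cG_ju_{j+1}$. Finally, the operators $\cG_n$ are real, so either the real parts or the imaginary parts of the $u_j$ have the same properties.
\end{proof}

\end{document}
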